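\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bk}{\Bbbk}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
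\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fIC}{\mathfrak{IC}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\ExCoh}{\mathrm{ExCoh}}
\newcommand{\PCoh}{\mathrm{PCoh}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\rk}{rk}

\title[Perverse coherent sheaves modulo $p$]{Perverse coherent sheaves modulo $p$\\ via bundles on the projective line}
\author{Claude}
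\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the characters of simple perverse coherent sheaves on the nilpotent cone in positive characteristic through the stalks of parity sheaves on a stack of bundles on $\bP^1$.
We then compare them with the characters in characteristic zero.
For every prime $p$, the two differ for a group $GL_n$ with $n=O(\log p)$, at a weight whose entries are $O(\log p)$.
Thus no bound on $p$ which is polynomial in the rank and in the weight guarantees the characteristic zero answer.
The same primes occur as torsion in the intersection cohomology of splitting loci of vector bundles on $\bP^1$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Let $G$ be a reductive group over an algebraically closed field $\bk$, and $\pi:\tN\to\cN$ the Springer resolution of its nilpotent cone.
The category $\PCoh$ of equivariant perverse coherent sheaves on $\cN$ has one simple object $\fIC_\mu$ for each dominant weight $\mu$.
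These objects are also the minimal extensions of irreducible vector bundles on nilpotent orbits, and comparing the two labellings gives the Lusztig--Vogan bijection~\cite{Bez03}.
The basic numerical problem is to find their characters.
It amounts to expanding $[\fIC_\mu]$ in the classes of the Andersen--Jantzen sheaves $\bn_\nu=\pi_*\cO_{\tN}(\nu)$, whose characters are known and do not depend on $\bk$.

In characteristic $0$, the classes $[\fIC_\mu]$ form the Kazhdan--Lusztig type basis introduced by Ostrik~\cite{Ost}; this was proved by Bezrukavnikov~\cite{Bez06,Bez09}.
Much of the structure survives in good characteristic $p$.
The simple objects have the same two descriptions~\cite{Ach12}, and the resulting bijection is independent of $p$~\cite{AHR}.
Far less is known about characters.
They have been computed for $SL_2$~\cite{Ach15} and $PGL_3$~\cite{AH}, but we know of no effective formula in general, and of no estimate for the primes at which the characteristic zero answer fails.

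Let us call such a prime \emph{exceptional for $\mu$}.
Some exceptional primes are easy to see.
The simple objects supported at $0\in\cN$ are the simple $G$-modules, so every reducible Weyl module produces one.
These primes are bounded linearly in terms of the Coxeter number and the weight.
Beyond such a bound the tilting objects of $\PCoh$ also have their characteristic zero characters, since they are of the form $T(\nu)\otimes\cO_\cN$~\cite[Prop.~2.5]{Ach15}.
One might therefore expect a similar bound for all simple objects.
We give a formula for the characters, and use it to show that there is no such bound.

\subsection*{A character formula}
Let $\check G$ be the complex Langlands dual group, and $\cB$ the stack of $\check G$-bundles on $\bP^1$ with a reduction to a maximal unipotent subgroup at $\infty$.
Its points $i_x:\cB_x\hookrightarrow\cB$ are labelled by the weights $x$ of $G$, and the closure of $\cB_x$ supports an indecomposable parity sheaf $\cE_x$ with coefficients in $\bk$.
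The same weights label the simple objects $\fE_x$ and the costandard objects $\hn_x$ in the category of exotic sheaves on $\tN$.
Our assumptions on $G$ are listed in \S\ref{subs:exotic}; they allow $GL_n$ in every characteristic.

\begin{thmintro}[Theorem~\ref{thm:mult}]\label{thm:A}
For all weights $x,y$ and all dominant weights $\lambda,\nu$, we have
\[
[\hn_y:\fE_x]=\dim H^\bullet(i_y^*\cE_x),\qquad [\bn_\nu:\fIC_\lambda]=\dim H^\bullet(i_\nu^*\cE_{w_0\lambda}).
\]
\end{thmintro}

In fact, we identify exotic sheaves with graded modules over the $\Ext$-algebra of the $\cE_x$'s.
Tilting exotic sheaves are parity sheaves on the affine Grassmannian~\cite{ABG,AR,MR18}, and we pass from tilting objects to projectives by a Radon transform.
This is a version for modular parity sheaves of the geometric Ringel duality of Beilinson--Bezrukavnikov--Mirkovi\'c and Yun~\cite{BBM,Yun}; see also~\cite{BMF}.
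For $GL_n$ in characteristic $0$, a closely related equivalence is due to Shan--Varagnolo--Vasserot~\cite{SVV}.

\subsection*{Exceptional primes}
For $GL_n$, Theorem~\ref{thm:A} reduces the computation of $[\fIC_\mu]$ to the ranks of intersection forms on Quot schemes (Corollary~\ref{cor:form}).
We find a family of such forms of size $1\times1$ which can be evaluated exactly.
This leads to our main result.

\begin{thmintro}[Theorem~\ref{thm:main}]\label{thm:B}
There is a constant $\kappa$ with the following property.
For every prime $p$ and every $n\geq\kappa\log p$, the prime $p$ is exceptional for some dominant weight $\mu$ of $GL_n$ with $0\leq\mu_i\leq n/2$.
\end{thmintro}

All Weyl modules with highest weights in this range are simple as soon as $p\geq 2n$, so they do not account for these primes.
The constant $\kappa$ comes from an expansion theorem and we do not compute it, but the examples are explicit.
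For instance, every prime divisor of $2^\ell-1$ is exceptional for a weight of $GL_{8\ell+4}$ with entries between $0$ and $3\ell$.

The closest earlier result is the torsion explosion of Williamson~\cite{Wil}, and we take from it the idea of realising entries of products of $2\times2$ matrices as intersection numbers.
For recent developments see~\cite{BT,Hex}.
Torsion in a finite flag variety does not, however, say anything directly about $\PCoh$.
It concerns pairs of weights in a single Weyl group orbit, while $\pi_*$ annihilates all simple exotic sheaves in such an orbit except one.
The singularities we need are those of splitting loci of vector bundles on $\bP^1$, without any flag structure.
For these we obtain:

\begin{thmintro}[Theorem~\ref{thm:torsion}]\label{thm:C}
Every prime $p$ occurs as torsion in a stalk or costalk of the integral $\IC$-sheaf of a splitting locus, for bundles of rank $O(\log p)$ whose summands have degrees $O(\log p)$.
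\end{thmintro}

\subsection*{Organisation}
Section~\ref{sec:prereq} collects the results on exotic sheaves that we use.
We study parity sheaves on $\cB$ and prove Theorem~\ref{thm:A} in Section~\ref{sec:bun}.
In Section~\ref{sec:flag} we specialise to $GL_n$, and give a criterion for a prime to be exceptional in terms of an Euler number.
These numbers are computed in Section~\ref{sec:primes}, where we deduce Theorems~\ref{thm:B} and~\ref{thm:C}.

\section{Prerequisites}\label{sec:prereq}
Let $\bk$ be an algebraically closed field of characteristic $p\geq0$.
Coherent sheaves live on varieties over $\bk$.
Constructible sheaves live on complex varieties and stacks, and have coefficients in $\bk$ unless stated otherwise.
All functors are derived, and $\Hom^\bullet(\cF,\cG)=\bigoplus_m\Hom(\cF,\cG[m])$.
Composition multiplicities are always summed over grading shifts.

\subsection{Ringel duality}
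Let $\mathcal A$ be a graded highest weight category with a finite weight poset $\Omega$, that is, the category of finite-dimensional graded modules over a graded quasihereditary algebra.
Its indecomposable tilting objects $T_x$, $x\in\Omega$, are well defined up to shift.
The graded endomorphism algebra of $\bigoplus_xT_x$ is quasihereditary for the opposite order, and repeating this construction recovers $\mathcal A$ together with the labelling of its simple objects~\cite{Rin}.
We use this as follows.

\begin{prop}\label{prop:ringel}
Let $\mathcal A$, $\mathcal A'$ be graded highest weight categories with the same finite weight poset.
Assume that there is an equivalence $\Tilt(\mathcal A)\simeq\Tilt(\mathcal A')$ which commutes with the shifts and preserves the labels of indecomposable objects.
Then there is an equivalence $\mathcal A\simeq\mathcal A'$ which commutes with the shifts, and matches the simple, standard and costandard objects with a given label up to shift.\qed
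\end{prop}

\subsection{Exotic and perverse coherent sheaves}\label{subs:exotic}
Let $G$ be a product of general linear groups and of simply connected quasi-simple groups over $\bk$.
We assume that $p$ is zero or very good for each quasi-simple factor.
Let $\bX\supset\bX^+$ be the sets of weights and dominant weights, $W$ the Weyl group, $w_0$ its longest element, and $\preceq$ the dominance order.
Denote by $x^+$ the dominant weight in $Wx$, and put
\[
y\leq x\quad\Longleftrightarrow\quad y^+\prec x^+,\ \text{ or }\ y^+=x^+\text{ and }y\preceq x.
\]
Every weight lies in a finite order ideal of $(\bX,\leq)$.

Let $\ExCoh\subset D^b\mathrm{Coh}^{G\times\Gm}(\tN)$ and $\PCoh\subset D^b\mathrm{Coh}^{G\times\Gm}(\cN)$ be the hearts of the exotic and the perverse coherent $t$-structures.
We only need the following properties.

\begin{prop}[{\cite[Th.~1.4, Prop.~1.6, Th.~2.2]{Ach15}, \cite{MR16}}]\label{prop:coh}
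\leavevmode
\begin{enumerate}
\item $\ExCoh$ is a graded highest weight category with weight poset $(\bX,\leq)$, simple objects $\fE_x$ and costandard objects $\hn_x$.
\item Up to shift, the simple objects of $\PCoh$ are $\fIC_\lambda$, $\lambda\in\bX^+$.
For $\nu\in\bX^+$, the object $\bn_\nu=\pi_*\cO_{\tN}(\nu)$ lies in $\PCoh$.
It contains $\fIC_\nu$ once, and its other composition factors are $\fIC_\lambda$ with $\lambda\prec\nu$.
\item The functor $\pi_*:\ExCoh\to\PCoh$ is exact.
Up to shift, we have $\pi_*\hn_x\simeq\bn_{x^+}$ for all $x$, and $\pi_*\fE_x\simeq\fIC_{w_0x}$ for antidominant $x$.
For all other $x$ we have $\pi_*\fE_x=0$.
\end{enumerate}
\end{prop}

Let $K$ be the Grothendieck group of $\PCoh$ modulo the grading shift.
It has the basis $[\bn_\nu]$, $\nu\in\bX^+$, which we use to identify the groups $K$ over different fields.
The graded Euler characters of the complexes $R\Gamma(\cN,\bn_\nu)$ are linearly independent and do not depend on $\bk$.
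Objects with different classes in $K$ therefore have different characters.

\begin{defn}
A prime $p$ is \emph{exceptional} for $\mu\in\bX^+$ if the classes $[\fIC_\mu]\in K$ over $\overline{\bF}_p$ and over $\bC$ are different.
\end{defn}

\subsection{The affine Grassmannian}\label{subs:gr}
Let $\check T\subset\check B\subset\check G$ be a maximal torus and the negative Borel subgroup of the complex dual group.
Let $\Gr=\check G(\bC((z)))/\check G(\bC[[z]])$, and let $I$ be the Iwahori subgroup attached to $\check B$.
For $x\in\bX=X_*(\check T)$, denote by $t_x\in\Gr$ the coset of $z^{-x}$, and by $j_x:\Gr_x=It_x\hookrightarrow\Gr$ its orbit.
This is an affine space, whose dimension we denote by $d_x$.
It is closed in its $\check G(\bC[[z]])$-orbit when $x$ is antidominant.
The inclusion $\Gr_y\subset\overline{\Gr}_x$ implies $y\leq x$, so $\Gr_\Omega=\bigsqcup_{x\in\Omega}\Gr_x$ is a projective variety for every finite order ideal $\Omega\subset\bX$.

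Let $\Par(\Gr)$ be the category of parity complexes for the stratification by $I$-orbits~\cite{JMW}, and $\cT_x$ the indecomposable one with support $\overline{\Gr}_x$.

\begin{thm}[{\cite[Th.~1.1]{MR18}}]\label{thm:MR}
There is an equivalence $\Par(\Gr)\simeq\Tilt(\ExCoh)$ which takes $[1]$ to the grading shift $\langle-1\rangle$, and $\cT_x$ to the indecomposable tilting object with label $x$.
\end{thm}

The sign which appears in \emph{loc.\,cit.}\ is absorbed in our definition of $t_x$.

Let $\check U$ be the unipotent radical of the Borel subgroup opposite to $\check B$, and let $J\subset\check G(\bC[z^{-1}])$ be its preimage under evaluation at $z=\infty$.
We have
\begin{equation}\label{eq:transv}
\mathrm{Lie}\,I\oplus\mathrm{Lie}\,J=\check{\mathfrak g}((z)).
\end{equation}
By the Birkhoff decomposition, $\Gr$ is the disjoint union of the orbits $\Gr^x=Jt_x$.
The torus $\check T\times\Gm$ acts on $\Gr$, the second factor by loop rotation.
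Choose a cocharacter $\gamma$ of this torus with positive weights on the root spaces in $\mathrm{Lie}\,I$, and hence negative weights on $\mathrm{Lie}\,J$.
Its fixed points are the $t_x$, with attracting sets $\Gr_x$ and repelling sets $\Gr^x$.
In particular,
\begin{equation}\label{eq:inter}
\Gr_x\cap\Gr^y\neq\varnothing\ \Rightarrow\ y\leq x,\qquad \Gr_x\cap\Gr^x=\{t_x\}.
\end{equation}

We will use two standard facts about this action.
The first is the contraction principle.
If a constructible complex $\cF$ on $\Gr_x$ is locally constant along $\gamma$-orbits, then
\begin{equation}\label{eq:contr}
H^\bullet(\Gr_x,\cF)\simeq H^\bullet(t_x^*\cF),\qquad H^\bullet_c(\Gr_x,\cF)\simeq H^\bullet(t_x^!\cF),
\end{equation}
functorially in $\cF$.
The second is Braden's theorem~\cite{Bra}.
If $\cF$ is a $\gamma$-equivariant complex on $\Gr_\Omega$, and $\iota_y$ is the inclusion of $\Gr^y\cap\Gr_\Omega$ for some $y\in\Omega$, then
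\begin{equation}\label{eq:braden}
H^\bullet(\Gr^y\cap\Gr_\Omega,\iota_y^!\cF)\simeq H_c^\bullet(\Gr_y,j_y^*\cF).
\end{equation}

\section{Parity sheaves on the stack of bundles}\label{sec:bun}
In this section we realise the projective objects of the finite truncations of $\ExCoh$ as parity sheaves.
We fix a finite order ideal $\Omega\subset\bX$.

\subsection{The stack $\cB$}
Let $\Bun$ be the stack of $\check G$-bundles on $\bP^1$, and $\cB$ the stack of such bundles with a reduction of the fibre at $\infty$ to $\check U$.
Both stacks are smooth, and so is the map $\cB\to\Bun$.
As $\Gr$ classifies bundles trivialised away from $0$, we have a map
\[
r:\Gr\to\cB=[J\backslash\Gr].
\]
Thus $\cB$ has one point $i_x:\cB_x\hookrightarrow\cB$ for each $x\in\bX$, and $r^{-1}(\cB_x)=\Gr^x$.
Each $\cB_x$ is the classifying stack of a unipotent group, so a constructible complex on it is just a graded vector space.

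\begin{lem}\label{lem:smooth}
The restriction $r_x:\Gr_x\to\cB$ of $r$ is smooth.
The union $\cB_\Omega=\bigsqcup_{x\in\Omega}\cB_x$ is an open substack of finite type, and $\cB_y\subset\overline{\cB}_x$ implies $x\leq y$.
\end{lem}
\begin{proof}
The tangent space to $\cB$ at $r(g)$ is the quotient of $T_g\Gr$ by the image of $\mathrm{Lie}\,J$.
By~\eqref{eq:transv}, the tangent space to the $I$-orbit of $g$ surjects onto it.
Hence $r_x$ is smooth, and its image is open.
By~\eqref{eq:inter} this image contains $\cB_x$ and consists of points $\cB_y$ with $y\leq x$.
Both remaining claims follow.
\end{proof}

From now on, $r$ denotes the map $\Gr_\Omega\to\cB_\Omega$.

\subsection{Even complexes}
A bounded constructible complex $\cF$ on $\cB_\Omega$ is \emph{$*$-even}, resp.\ \emph{$!$-even}, if all $i_x^*\cF$, resp.\ all $i_x^!\cF$, lie in even degrees.
It is \emph{even} if it is both.
We use the same terms on $\Gr_\Omega$.
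Let us recall three facts from~\cite[\S2]{JMW}.
\begin{itemize}
\item If $\cF$ is $*$-even and $\cG$ is $!$-even, then $\Hom^\bullet(\cF,\cG)$ lies in even degrees.
\item The restriction of an indecomposable even complex to an open substack is indecomposable or zero.
\item The support of an indecomposable even complex is the closure of one point $\cB_x$, and determines the complex up to shift. Its stalk at $\cB_x$ is one-dimensional.
\end{itemize}

\begin{lem}[{cf.~\cite[Cor.~2.28]{JMW}}]
For each $x\in\Omega$ there is an indecomposable even complex $\cE_x$ on $\cB_\Omega$, supported on the closure of $\cB_x$, with $i_x^*\cE_x=\bk$.
\end{lem}
\begin{proof}
Start with the constant sheaf on $\cB_x$, which is closed in $\cB_{\leq x}$, and add the other points of $\Omega$ one at a time in increasing order.
At each step we have an even complex $\cF$ on an open substack, with inclusion $j$, whose complement is one closed point, with inclusion $i$.
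Split $i^*j_*\cF=V_{\rm ev}\oplus V_{\rm odd}$ by the parity of degrees, and define $\cF'$ by the triangle
\[
\cF'\to j_*\cF\to i_*V_{\rm odd}\xrightarrow{+1}.
\]
Then $j^*\cF'=\cF$, $i^*\cF'=V_{\rm ev}$ and $i^!\cF'=V_{\rm odd}[-1]$.
So $\cF'$ is even, and it is supported on the closure of the support of $\cF$.
At the end we take the indecomposable summand which is non-zero on $\cB_x$.
\end{proof}

By uniqueness, $\cE_x$ is Verdier self-dual up to shift, and its stalks do not depend on $\Omega$.
For an even complex $\cL$, let $m_x(\cL)$ be the number of shifts of $\cE_x$ in a decomposition of $\cL$ into indecomposables.
The next lemma is the criterion of~\cite[\S3]{JMW} in our setting.

\begin{lem}\label{lem:rank}
The number $m_x(\cL)$ is the rank of the natural map $H^\bullet(i_x^!\cL)\to H^\bullet(i_x^*\cL)$.
\end{lem}
\begin{proof}
We may assume that $\cL=\cE_y$.
If $y=x$, the map is an isomorphism of lines, because $\cB_x$ is open in the support.
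Conversely, suppose that the map is non-zero, and restrict to $\cB_{\leq x}$, where $\cB_x$ is closed.
By adjunction, a shift of $i_{x*}\bk$ is a direct summand of the restriction of $\cE_y$.
This restriction is indecomposable, so $y=x$.
\end{proof}

\subsection{The $\Ext$-algebra}
Let $\cE=\bigoplus_{x\in\Omega}\cE_x$, and consider the finite-dimensional graded algebra $C=\Hom^\bullet(\cE,\cE)$.
The projections $e_x$ onto the summands $\cE_x$ form a complete set of primitive, pairwise inequivalent idempotents.
The multiplicity of the simple module $L_x$ in a right module $M$ is $\dim Me_x$.
Define graded right $C$-modules
\[
P_x=\Hom^\bullet(\cE,\cE_x),\qquad \Delta_x=\Hom^\bullet(\cE,i_{x*}\bk),\qquad \nabla_x=\Hom^\bullet(i_{x!}\bk,\cE)^*.
\]
By adjunction,
\begin{equation}\label{eq:weights}
\Delta_ye_x=H^\bullet(i_y^*\cE_x)^*,\qquad \nabla_ye_x=H^\bullet(i_y^!\cE_x)^*.
\end{equation}

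The passage from a stratification of a space to a stratification of an $\Ext$-algebra is due to Kato~\cite{Kat}, and for parity sheaves to McNamara~\cite{McN} and Maksimau--Minets~\cite[\S3]{MM}.
Since our strata are points, the argument is short.

\begin{prop}\label{prop:qh}
The algebra $C$ is graded quasihereditary with weight poset $(\Omega,\leq)$, standard modules $\Delta_x$ and costandard modules $\nabla_x$.
\end{prop}
\begin{proof}
By~\eqref{eq:weights}, the module $\Delta_y$ contains $L_y$ once, and its other composition factors are $L_x$ with $x<y$.
Removing closed points one by one, we write $\cE_x$ as an iterated extension of the complexes $i_{y*}i_y^!\cE_x$, $y\geq x$, with last quotient $i_{x*}\bk$.
All terms of the triangles involved are $!$-even.
The functor $\Hom^\bullet(\cE,-)$ takes them to modules in even degrees, and so it takes the triangles to short exact sequences.
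Hence $P_x$ surjects onto $\Delta_x$, and the kernel is filtered by shifts of $\Delta_y$ with $y>x$.
Thus $C$ is quasihereditary with standard modules $\Delta_x$.

The same argument for the complexes $i_{y!}i_y^*\cE_x$ and the functor $\Hom^\bullet(-,\cE)$ shows that $\Hom^\bullet(i_{x!}\bk,\cE)$ are the standard left modules.
Their duals are the costandard right modules.
\end{proof}

\subsection{Tilting modules}
For a complex $\cF$ on $\Gr_\Omega$ constructible along $I$-orbits, define a graded right $C$-module
\[
M(\cF)=\Hom^\bullet(r^*\cE,\cF)=\Hom^\bullet(\cE,r_*\cF).
\]

\begin{prop}\label{prop:tilt}
The functor $M$ is an equivalence from $\Par(\Gr_\Omega)$ to the category of graded tilting $C$-modules.
It takes $\cT_x$ to the indecomposable tilting module with label $x$, up to shift.
\end{prop}

We first compute $M$ on a single orbit.

\begin{lem}\label{lem:std}
We have $M(j_{x!}\bk)\simeq\Delta_x[-2d_x]$ and $M(j_{x*}\bk)\simeq\nabla_x[-2d_x]$.
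The image under $M$ of the canonical map $j_{x!}\bk\to j_{x*}\bk$ is non-zero.
\end{lem}
\begin{proof}
Let $y\in\Omega$.
By base change $r^*i_{y!}\bk=\iota_{y!}\bk$, so~\eqref{eq:braden} gives
\[
H^\bullet(i_y^!r_*j_{x!}\bk)=\Hom^\bullet(\iota_{y!}\bk,j_{x!}\bk)\simeq H^\bullet_c(\Gr_y,j_y^*j_{x!}\bk).
\]
This is $\bk[-2d_x]$ for $y=x$, and zero otherwise.
Any complex $\cG$ on $\cB_\Omega$ is an iterated extension of the $i_{y*}i_y^!\cG$.
Hence $r_*j_{x!}\bk\simeq i_{x*}\bk[-2d_x]$, which proves the first formula.

By adjunction and Verdier duality on the smooth variety $\Gr_x$, we have
\[
M(j_{x*}\bk)=\Hom^\bullet(r_x^*\cE,\bk)\simeq H_c^\bullet(\Gr_x,r_x^*\cE)^*[-2d_x].
\]
The complex $r_x^*\cE$ is locally constant on the $\gamma$-stable subsets $\Gr_x\cap\Gr^y$.
By~\eqref{eq:contr}, its cohomology with compact support is $H^\bullet(t_x^!r_x^*\cE)$.
Since $r_x$ is smooth and $r_x^{-1}(\cB_x)=\{t_x\}$, this equals $H^\bullet(i_x^!\cE)=\Hom^\bullet(i_{x!}\bk,\cE)$.
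These isomorphisms are functorial in $\cE$, hence $C$-linear, and the second formula follows.

Finally, the cone of $j_{x!}\bk\to j_{x*}\bk$ is supported on $\overline{\Gr}_x\setminus\Gr_x$.
By~\eqref{eq:inter} and Lemma~\ref{lem:smooth}, this set does not meet the support of $r^*\cE_x$.
Therefore $M(j_{x!}\bk)e_x\to M(j_{x*}\bk)e_x$ is an isomorphism, and both sides are lines.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tilt}]
Let $\cF$ be $*$-even and $\cG$ be $!$-even on $\Gr_\Omega$.
Then $\cF$ is an iterated extension of even shifts of the $j_{x!}\bk$, and $\cG$ is an iterated extension of even shifts of the $j_{y*}\bk$.
By Lemma~\ref{lem:std}, $M$ takes all terms of the corresponding triangles to modules in even degrees, and so it takes the triangles to short exact sequences.
Thus $M(\cF)$ has a standard filtration, and $M(\cG)$ has a costandard one.

We claim that the map
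\[
\Hom^\bullet(\cF,\cG)\to\Hom_C(M(\cF),M(\cG))
\]
is bijective, where homomorphisms of all degrees are allowed on the right.
In either variable, both sides take the above triangles to short exact sequences.
On the left this holds by parity, and on the right because $\Ext^1_C(\Delta_x,\nabla_y)=0$.
By the five lemma, we may assume that $\cF=j_{x!}\bk$ and $\cG=j_{y*}\bk$.
If $x\neq y$, both sides vanish.
If $x=y$, both are one-dimensional, and the map is non-zero by Lemma~\ref{lem:std}.

It follows that $M$ is fully faithful on $\Par(\Gr_\Omega)$ and takes values in tilting modules.
The module $M(\cT_x)$ is indecomposable, and its standard filtration involves $\Delta_x$ and some $\Delta_y$ with $y<x$.
So it has label $x$, and all indecomposable tilting modules are obtained up to shift.
\end{proof}

\subsection{The multiplicity formula}
Let $\ExCoh_\Omega\subset\ExCoh$ be the Serre subcategory generated by the shifts of $\fE_x$, $x\in\Omega$.

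\begin{thm}\label{thm:mult}
The category $\ExCoh_\Omega$ is equivalent to the category of finite-dimensional graded right $C$-modules.
Up to shift, $\fE_x$ corresponds to $L_x$ and $\hn_x$ to $\nabla_x$.
In particular, for $x,y\in\bX$ and $\lambda,\nu\in\bX^+$ we have
\[
[\hn_y:\fE_x]=\dim H^\bullet(i_y^*\cE_x),\qquad [\bn_\nu:\fIC_\lambda]=\dim H^\bullet(i_\nu^*\cE_{w_0\lambda}).
\]
\end{thm}
\begin{proof}
Both are graded highest weight categories with weight poset $\Omega$, where we take $\langle-1\rangle$ as the shift on $\ExCoh_\Omega$.
By Theorem~\ref{thm:MR} and Proposition~\ref{prop:tilt}, their categories of tilting objects are equivalent to $\Par(\Gr_\Omega)$, compatibly with shifts and labels.
Proposition~\ref{prop:ringel} provides the equivalence.
The first formula follows from~\eqref{eq:weights} for large $\Omega$, since by self-duality the stalk and the costalk of $\cE_x$ at $\cB_y$ have the same dimension.
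The second follows from the first by Proposition~\ref{prop:coh}(3).
\end{proof}

We will apply the theorem in the following form, which does not require knowing the sheaves $\cE_x$.
Let $\cL$ be a complex on $\Bun$ whose pullback to every $\cB_\Omega$ is even; we denote this pullback by $\cL$ as well.
Define a homomorphism
\begin{equation}\label{eq:phi}
\varphi_\cL:K\to\bZ,\qquad [\bn_\nu]\mapsto\dim H^\bullet(i_\nu^*\cL).
\end{equation}

\begin{cor}\label{cor:phi}
For each $\mu\in\bX^+$ we have $\varphi_\cL([\fIC_\mu])=m_{w_0\mu}(\cL)$.
\end{cor}
\begin{proof}
Choose $\Omega\ni\mu$.
The points $\cB_y$ and $\cB_{y^+}$ have the same image in $\Bun$.
Hence for $y\in\Omega$ we have
\[
\varphi_\cL([\pi_*\hn_y])=\dim H^\bullet(i_y^*\cL)=\sum_xm_x(\cL)\dim H^\bullet(i_y^*\cE_x)=\sum_xm_x(\cL)[\hn_y:\fE_x].
\]
The left-hand side is also $\sum_x\varphi_\cL([\pi_*\fE_x])[\hn_y:\fE_x]$.
The matrix of multiplicities is unitriangular, so $\varphi_\cL([\pi_*\fE_x])=m_x(\cL)$ for all $x\in\Omega$.
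It remains to take $x=w_0\mu$.
\end{proof}

\section{Flag sheaves}\label{sec:flag}
From now on $G=GL_n$, so that $\bX=\bZ^n$, and $\Bun$ is the stack of vector bundles of rank $n$ on $\bP^1$.
The point $t_x$ gives the bundle $\cO(x)=\bigoplus_i\cO(x_i)$.

\subsection{Evenness}
A \emph{flag type} $\alpha$ is a sequence of ranks $0<n_1<\ldots<n_k=n$ together with a sequence of $k$ degrees.
Following Laumon~\cite{Lau}, let $\Fl_\alpha$ be the stack of flags of coherent subsheaves
\[
0=V_0\subset V_1\subset\ldots\subset V_k=V,\qquad V\in\Bun,
\]
where the $V_i$ have the prescribed ranks and degrees.
Write $\gr_i=V_i/V_{i-1}$.
The stack $\Fl_\alpha$ is smooth, because $\Ext^2$ vanishes on a curve.
The map $f_\alpha:\Fl_\alpha\to\Bun$ is projective, and its fibres are flag Quot schemes.
Its relative tangent complex has the $K$-theory class
\begin{equation}\label{eq:tangent}
\sum_{i<j}[R\!\Hom_{\bP^1}(\gr_i,\gr_j)].
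\end{equation}
We call $\cL_\alpha=f_{\alpha*}\bk$ a \emph{flag sheaf}.

For $x\in\bX$, let $Z_x=\Gr_x\times_{\Bun}\Fl_\alpha$.
It is projective over $\Gr_x$, and smooth by Lemma~\ref{lem:smooth}.
Denote by $F_x\subset Z_x$ the reduced fibre over $t_x$, that is, the variety of flags of type $\alpha$ in $\cO(x)$.

\begin{prop}\label{prop:even}
The complex $\cL_\alpha$ is even on every $\cB_\Omega$, and the dimensions of its stalks do not depend on $\bk$.
\end{prop}
\begin{proof}
By proper base change and~\eqref{eq:contr}, we have $H^\bullet(i_x^*\cL_\alpha)\simeq H^\bullet(Z_x,\bk)$.
The action of $\check T\times\Gm$ on $\Gr_x$ lifts to $Z_x$, and its fixed points lie in $F_x$.
This torus scales the summands of $\cO(x)$ and rotates $\bP^1$.
A stable subsheaf is therefore a direct sum of subsheaves of the $\cO(x_i)$, each of which is zero or is defined by a divisor supported on $\{0,\infty\}$.
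There are finitely many of these in a given degree, so the set of fixed points is finite.

Choose a cocharacter which contracts $\Gr_x$ to $t_x$ and has the same fixed points in $Z_x$ as the whole torus.
Every point of $Z_x$ has a limit, so the Bia\l ynicki-Birula decomposition is a paving of $Z_x$ by affine spaces.
Hence $H_c^\bullet(Z_x,\bk)$ is even, of dimension equal to the number of fixed points.
By Poincar\'e duality the same holds for $H^\bullet(Z_x,\bk)$.
Finally, $\cL_\alpha$ is self-dual up to an even shift, so it is also $!$-even.
\end{proof}

\subsection{Intersection forms}
By Proposition~\ref{prop:even}, the homomorphism $\varphi_\alpha=\varphi_{\cL_\alpha}:K\to\bZ$ of~\eqref{eq:phi} is defined, and is the same for all fields.

\begin{cor}\label{cor:form}
Let $\mu\in\bX^+$ and $x=w_0\mu$.
Then $\varphi_\alpha([\fIC_\mu])$ is the rank of the natural map
\begin{equation}\label{eq:form}
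H^\bullet_{F_x}(Z_x,\bk)\to H^\bullet(F_x,\bk).
\end{equation}
\end{cor}
\begin{proof}
Combine Corollary~\ref{cor:phi} with Lemma~\ref{lem:rank}.
The map from the costalk to the stalk can be computed after the smooth pullback to $\Gr_x$, where it becomes~\eqref{eq:form} by proper base change.
\end{proof}

\begin{rmk}\label{rmk:HN}
These ranks determine $[\fIC_\mu]$.
Indeed, let $\alpha(\lambda)$ be the type of the Harder--Narasimhan filtration of $\cO(\lambda)$, $\lambda\in\bX^+$.
For dominant $\nu$, the bundle $\cO(\nu)$ has no flag of this type unless $\nu\succeq\lambda$, and it has exactly one if $\nu=\lambda$.
So the matrix $\varphi_{\alpha(\lambda)}([\bn_\nu])$ is unitriangular.
\end{rmk}

\subsection{Flags of maximal degree}
Fix $\mu\in\bX^+$ and $x=w_0\mu$.
Write $V=\cO(\mu)=\bigoplus_aA_a\otimes\cO(a)$ for some vector spaces $A_a$, and let $V_{>a}$ be the sum of the terms of degree greater than $a$.

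\begin{defn}
A flag type is \emph{$\mu$-maximal} if its step of rank $n_i$ has degree $\mu_1+\ldots+\mu_{n_i}$ for all $i$.
\end{defn}

Such a type is determined by its sequence of ranks.
If $V'\subset V$ has splitting type $\nu_1\geq\ldots\geq\nu_m$, then $\nu_i\leq\mu_i$ for all $i$.
So if $\deg V'=\mu_1+\ldots+\mu_m$, then $\nu_i=\mu_i$ for all $i\leq m$, and therefore
\[
V'=V_{>a}\oplus U\otimes\cO(a),\qquad a=\mu_m,\quad U\subset A_a.
\]
For a $\mu$-maximal type, $F=F_x$ is thus a product of partial flag varieties of the spaces $A_a$.
On $F\times\bP^1$, each $\gr_i$ is a direct sum of external products of a tautological bundle on $F$ with a line bundle $\cO(a)$.
In particular, the groups $\Hom(\gr_i,\gr_j)$ and $\Ext^1(\gr_i,\gr_j)$, taken along $\bP^1$, form vector bundles on $F$.

\begin{lem}\label{lem:normal}
For a $\mu$-maximal type, the normal bundle of $F$ in $Z_x$ has the same class in $K$-theory as
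\[
N=\bigoplus_i\Ext^1(\gr_i,\gr_i).
\]
\end{lem}
\begin{proof}
The $\check G(\bC[[z]])$-orbit of $t_x$ has dimension $\sum_{i<j}(\mu_i-\mu_j)$.
It is fibred over a partial flag variety of dimension $\#\{(i,j):\mu_i>\mu_j\}$, and the closed $I$-orbit $\Gr_x$ is a fibre.
Hence
\[
d_x=\sum_{\mu_i>\mu_j}(\mu_i-\mu_j-1)=\dim\Ext^1(V,V).
\]
By~\eqref{eq:tangent}, the class of $TZ_x|_F$ is therefore
\[
[\Ext^1(V,V)]+\sum_{i<j}[\Hom(\gr_i,\gr_j)]-\sum_{i<j}[\Ext^1(\gr_i,\gr_j)].
\]
For $i<j$, every degree occurring in $\gr_i$ is at least every degree occurring in $\gr_j$.
So only equal degrees contribute to the middle sum, which is $[TF]$.
For the same reason, $\Ext^1(\gr_j,\gr_i)=0$.
The tautological filtrations of the $A_a$ give $[\Ext^1(V,V)]=\sum_{i,j}[\Ext^1(\gr_i,\gr_j)]$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $\alpha$ be a $\mu$-maximal type with $\rk N=\dim F$, and assume that the integer $e=\int_Fc_{\rm top}(N^*)$ is non-zero.
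Then every prime divisor of $e$ is exceptional for $\mu$.
\end{prop}
\begin{proof}
Put $d=\dim F$.
By Lemma~\ref{lem:normal}, $F$ is a smooth connected subvariety of codimension $d$ in $Z_x$.
The Thom isomorphism identifies~\eqref{eq:form} with multiplication by $c_d(N)$ on $H^\bullet(F,\bk)$.
This map has rank $1$ if $e\neq0$ in $\bk$, and rank $0$ otherwise.
By Corollary~\ref{cor:form}, the number $\varphi_\alpha([\fIC_\mu])$ is $1$ over $\bC$, and $0$ over $\overline{\bF}_p$ when $p\mid e$.
As $\varphi_\alpha$ does not depend on the field, the two classes are different.
\end{proof}

\begin{expl}
Let $V=\cO(3)^4\oplus\cO^4$, and take the ranks $2,6,8$.
Then $F=\Grass(2,A_3)\times\Grass(2,A_0)$ and $N^*=\Hom(U,Q)^{\oplus2}$, where $U$ is the tautological subbundle of $A_0$ and $Q$ the tautological quotient of $A_3$.
So $e$ counts the subrepresentations of dimension $(2,2)$ in a general representation $\bC^4\rightrightarrows\bC^4$ of the Kronecker quiver, and $e=\binom42=6$.
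Counts of this kind are studied in~\cite{DSW}.
\end{expl}

\section{Exceptional primes}\label{sec:primes}
We now string together many conditions of the kind appearing in the last example.
Only a two-dimensional space of cohomology classes will pass from one condition to the next, so the Euler number becomes an entry of a product of $2\times2$ matrices.

\subsection{A family of weights}
Let $w=w_1\ldots w_\ell$ be a non-empty word in two letters $\la,\lb$.
For $1\leq i\leq\ell$, put
\[
R_i=\begin{cases}\cO(3i-2)\oplus\cO(3i-2)&\text{if }w_i=\la,\\ \cO(3i-1)\oplus\cO(3i-2)&\text{if }w_i=\lb.\end{cases}
\]

\begin{defn}
For $s\geq0$, let $\mu(w,s)$ be the splitting type of the bundle
\[
\cO(3\ell+1)^{s}\oplus\cO(3\ell)^5\oplus\bigoplus_{i=1}^{\ell-1}\cO(3i)^6\oplus\cO^5\oplus\bigoplus_{i=1}^\ell R_i.
\]
It is a dominant weight of $GL_n$, $n=8\ell+4+s$, with entries between $0$ and $3\ell+1$.
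Further, let $e(w)$ be the lower left entry of the product $T_{w_1}\cdots T_{w_\ell}$, where
\[
T_\la=\begin{pmatrix}3&1\\1&3\end{pmatrix},\qquad T_\lb=\begin{pmatrix}3&4\\6&3\end{pmatrix}.
\]
\end{defn}

Note that $e(w)$ is a positive integer.

\begin{thm}\label{thm:words}
Every prime divisor of $e(w)$ is exceptional for $\mu(w,s)$.
\end{thm}

Let $\mu=\mu(w,s)$.
We use the $\mu$-maximal type whose proper steps have ranks
\[
s,\qquad s+8k+3\quad(0\leq k<\ell),\qquad s+8k+1\quad(0<k\leq\ell),
\]
the first one being omitted if $s=0$.
A flag of this type in $\cO(\mu)$ is given by subspaces
\[
U_0\subset A_0,\qquad U_i\subset U_i'\subset A_{3i}\quad(0<i<\ell),\qquad U'_\ell\subset A_{3\ell},
\]
where each $U_i$ and each $Q_i=A_{3i}/U_i'$ has dimension $2$.
Therefore
\[
F=\Grass(2,5)\times\Flag(2,4;6)^{\ell-1}\times\Grass(3,5),\qquad \dim F=6+12(\ell-1)+6=12\ell.
\]
Among the graded pieces of the flag are the bundles
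\[
Q_i\otimes\cO(3i)\ \oplus\ R_i\ \oplus\ U_{i-1}\otimes\cO(3i-3),\qquad 1\leq i\leq\ell.
\]
Each of the other pieces involves a single degree, and has no self-extensions.
Since $\Ext^1(\cO(a),\cO(b))$ has dimension $\max(a-b-1,0)$, we obtain $N^*=\bigoplus_{i=1}^\ell N_i^*$, where
\begin{equation}\label{eq:N}
N_i^*=(U_{i-1}^*\otimes Q_i)^{\oplus2}\oplus\begin{cases}Q_i\oplus Q_i&\text{if }w_i=\la,\\ U_{i-1}^*\oplus Q_i&\text{if }w_i=\lb.\end{cases}
\end{equation}
In particular, $\rk N=12\ell=\dim F$.
By Proposition~\ref{prop:criterion}, Theorem~\ref{thm:words} follows from the computation in the next subsection.

\subsection{The Euler number}
\begin{prop}
We have $\int_Fc_{\rm top}(N^*)=e(w)$.
\end{prop}
\begin{proof}
We write $u=(u_1,u_2)$ for the Chern roots of a bundle $U_i^*$, and $v=(v_1,v_2)$ for those of a bundle $Q_j$.
Let $s_\lambda$ and $s'_\lambda$ be the Schur polynomials in $u$ and in $v$.
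Expanding, we have
\begin{equation}\label{eq:cauchy}
\Pi:=\prod_{k,m}(u_k+v_m)=s_{22}+s_{21}s_1'+(s_2s'_{11}+s_{11}s'_2)+s_1s'_{21}+s'_{22}.
\end{equation}

\emph{Step 1: the bundles.}
By~\eqref{eq:N}, the class $c_{12}(N_i^*)$ equals $\Pi^2s'_{22}$ if $w_i=\la$, and $\Pi^2s_{11}s'_{11}$ if $w_i=\lb$.
Here $u$ refers to $U_{i-1}^*$, and $v$ to $Q_i$.
The first factor of $F$ has dimension $6$ and is only involved in $N_1^*$.
So only the part of bidegree $(6,6)$ of $c_{12}(N_1^*)$ contributes to the integral.
The factors $\Flag(2,4;6)$ have dimension $12$, so by induction the same holds for every $N_i^*$.

Using $s_1^2=s_2+s_{11}$ and $s_2^2=s_4+s_{31}+s_{22}$, we find from~\eqref{eq:cauchy} that the parts of $\Pi^2$ of bidegrees $(6,2)$ and $(4,4)$ are
\begin{align*}
&s_{22}\,(s_2s_2'+3s_2s'_{11}+3s_{11}s'_2+s_{11}s'_{11}),\\
&s_{11}s'_{11}\,(4s_2s_2'+3s_2s'_{11}+3s_{11}s'_2+6s_{11}s'_{11})+s_4s'_{22}+s_{22}s'_4.
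\end{align*}
The spaces $A_{3i}$ have dimension at most $6$, so the classes $s_{51}$ and $s'_{51}$ vanish on $F$.
Hence the part of bidegree $(6,6)$ of $c_{12}(N_i^*)$ is
\[
\begin{pmatrix}s_{42}&s_{33}\end{pmatrix}C_{w_i}\begin{pmatrix}s'_{42}\\s'_{33}\end{pmatrix},\qquad
C_\la=\begin{pmatrix}1&3\\3&1\end{pmatrix},\quad C_\lb=\begin{pmatrix}4&3\\3&6\end{pmatrix}.
\]

\emph{Step 2: the factors of $F$.}
On $\Grass(2,5)$ we have $\int s_{42}=0$ and $\int s_{33}=1$.
Likewise, on $\Grass(3,5)$ we have $\int s'_{42}=0$ and $\int s'_{33}=1$.

Now consider a factor $\Flag(2,4;6)$, with $u$ referring to $U_i^*$ and $v$ to $Q_i$.
It is the zero locus of a transverse section of $U_i^*\otimes Q_i$ on $\Grass(2,6)\times\Grass(4,6)$.
So $\int s'_\lambda s_\nu$ is the coefficient of $s_{44}s'_{44}$ in $s'_\lambda s_\nu\Pi$.
For $|\lambda|=|\nu|=6$, only the bracketed term of~\eqref{eq:cauchy} contributes.
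By the Pieri rule, $s_{44}$ occurs once in $s_{42}s_2$ and once in $s_{33}s_{11}$, and does not occur in $s_{42}s_{11}$ or $s_{33}s_2$.
The pairing between $(s'_{42},s'_{33})$ and $(s_{42},s_{33})$ is thus given by the matrix $S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\emph{Step 3: the product.}
Since $C_\la S=T_\la$, $C_\lb S=T_\lb$ and $S^2=1$, we conclude that
\[
\int_Fc_{\rm top}(N^*)=\begin{pmatrix}0&1\end{pmatrix}C_{w_1}SC_{w_2}S\cdots SC_{w_\ell}\begin{pmatrix}0\\1\end{pmatrix}
=\begin{pmatrix}0&1\end{pmatrix}T_{w_1}\cdots T_{w_\ell}\begin{pmatrix}1\\0\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{expl}\label{ex:mersenne}
The matrix $T_\la$ has eigenvectors $(1,\pm1)$ with eigenvalues $4$ and $2$.
Hence
\[
e(\la^\ell)=2^{\ell-1}(2^\ell-1).
\]
For instance, the prime $2^{31}-1$ is exceptional for a weight of $GL_{252}$ with entries between $0$ and $93$.
Shorter words already give primes larger than the sum of the rank and the largest entry.
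We have $e(\lb\lb\la)=3\cdot47$, for $GL_{28}$ and entries at most $9$, and $e(\lb\la\lb\lb)=9\cdot137$, for $GL_{36}$ and entries at most $12$.
\end{expl}

\subsection{Reaching every prime}
We need the following case of a theorem of Salehi Golsefidy and Varj\'u, which extends the work of Bourgain and Gamburd on $SL_2$.

\begin{thm}[{\cite[Th.~1]{SGV}}]\label{thm:SGV}
Let $\Gamma\subset GL_d(\bZ[1/q_0])$ be generated by a finite symmetric set $\Sigma$, and assume that the identity component of its Zariski closure is perfect.
Denote by $\Gamma_p$ the reduction of $\Gamma$ modulo $p$.
There is $\varepsilon>0$ such that, for all large primes $p$ and all $X\subset\Gamma_p$ with $|X|\leq|\Gamma_p|/2$, we have
\[
\sum_{g\in\Sigma}|gX\setminus X|\geq\varepsilon|X|.
\]
\end{thm}

\begin{prop}\label{prop:allprimes}
There is a constant $\kappa_0$ such that every prime $p$ divides $e(w)$ for some non-empty word $w$ of length at most $\kappa_0\log p$.
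\end{prop}
\begin{proof}
By Example~\ref{ex:mersenne}, every prime divides some $e(\la^\ell)$.
We may therefore assume that $p$ is large.

The determinants of $T_\la$ and $T_\lb$ are $8$ and $-15$.
Conjugation by these matrices on traceless matrices defines elements $g_\la,g_\lb\in GL_3(\bZ[1/30])$.
Let $\Gamma$ be the group they generate.
We claim that it is Zariski dense in $PGL_2\subset GL_3$.
The powers of $g_\la$ are dense in the maximal torus fixing the points $[1:1]$ and $[1:-1]$ of $\bP^1$.
If a proper closed subgroup contains this torus, then its identity component is the torus or a Borel subgroup.
So it preserves this pair of points, or fixes one of them.
But $T_\lb$ sends them to $[7:9]$ and $[-1:3]$, which proves the claim.

Apply Theorem~\ref{thm:SGV} to $\Sigma=\{g_\la^{\pm1},g_\lb^{\pm1}\}$.
For any $X\subset\Gamma_p$ we have $|g^{-1}X\setminus X|=|X\setminus gX|=|gX\setminus X|$.
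Hence
\[
|X\cup g_\la X\cup g_\lb X|\geq(1+\varepsilon/4)|X|\qquad\text{whenever }|X|\leq|\Gamma_p|/2.
\]
Let $X_m\subset\Gamma_p$ be the set of products of at most $m$ factors $g_\la,g_\lb$, without inverses.
Since $|\Gamma_p|\leq p^3$, we get $|X_m|>|\Gamma_p|/2$ for some $m=O(\log p)$.
Then $X_mX_m=\Gamma_p$, and in particular $g_\la^{-1}\in X_mX_m$.
This gives a non-empty word $w$ of length $\ell\leq2m+1$ with $g_{w_1}\cdots g_{w_\ell}=1$ in $\Gamma_p$.
The matrix $T_{w_1}\cdots T_{w_\ell}$ is then scalar modulo $p$, and so $p\mid e(w)$.
\end{proof}

\begin{thm}\label{thm:main}
There is a constant $\kappa$ such that, for every prime $p$ and every $n\geq\kappa\log p$, the prime $p$ is exceptional for a dominant weight $\mu$ of $GL_n$ with $0\leq\mu_i\leq n/2$.
\end{thm}
\begin{proof}
Take $\kappa=8\kappa_0+4/\log2$, and let $w$ be a word of length $\ell$ given by Proposition~\ref{prop:allprimes}.
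Then $s=n-8\ell-4$ is non-negative, and $p$ is exceptional for $\mu(w,s)$ by Theorem~\ref{thm:words}.
The entries of this weight lie between $0$ and $3\ell+1\leq n/2$.
\end{proof}

\subsection{Torsion in splitting loci}
For $\lambda\in\bX^+$, let $\Bun_\lambda\subset\Bun$ be the locus of bundles isomorphic to $\cO(\lambda)$.
For a coefficient ring $R$, let $\IC_\lambda(R)$ be the intersection cohomology complex of its closure, shifted so that its restriction to $\Bun_\lambda$ is $R$ in degree $0$.

\begin{thm}\label{thm:torsion}
Let $p$ be exceptional for $\mu$.
Then there are dominant weights $\lambda\preceq\nu\preceq\mu$ such that the stalk or the costalk of $\IC_\lambda(\bZ)$ at $\cO(\nu)$ has $p$-torsion.
In particular, every prime $p$ occurs in this way with $n=O(\log p)$ and $0\leq\lambda_i,\nu_i\leq n/2$.
\end{thm}
\begin{proof}
We pull all complexes back to $\cB_\Omega$, where $\Omega=\{x:x\leq\mu\}$.
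Let $\lambda\preceq\mu$ be dominant.
The map $\cB\to\Bun$ is smooth with connected fibres, and $\cB_{w_0\lambda}$ is open in the preimage of $\Bun_\lambda$.
So $\IC_\lambda$ becomes the $\IC$-complex of the closure of $\cB_{w_0\lambda}$.
By Remark~\ref{rmk:HN} and the decomposition theorem, $\IC_\lambda(\bC)$ is a direct summand of $\cL_{\alpha(\lambda)}$.
It is therefore even, and equals $\cE_{w_0\lambda}$ over $\bC$.

Suppose that none of the stalks and costalks in question has $p$-torsion.
Then the stalks and costalks of $\IC_\lambda(\bZ)\otimes\overline{\bF}_p$ have the same graded dimensions as those of $\IC_\lambda(\bC)$.
This complex thus satisfies the support conditions which characterise $\IC_\lambda(\overline{\bF}_p)$, and so it is indecomposable.
It is also even, so it equals $\cE_{w_0\lambda}$ over $\overline{\bF}_p$.
By Theorem~\ref{thm:mult}, the multiplicities $[\bn_\nu:\fIC_\lambda]$ with $\lambda,\nu\preceq\mu$ are the same over $\overline{\bF}_p$ and over $\bC$.
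Inverting this matrix, we see that $p$ is not exceptional for $\mu$, a contradiction.
The last claim follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
The functor $V\mapsto\big(H^0(V(-1))\rightrightarrows H^0(V)\big)$ identifies the stack of bundles whose summands have non-negative degrees with the stack of preprojective representations of the Kronecker quiver.
So Theorem~\ref{thm:torsion} also produces $p$-torsion in the local intersection cohomology of orbit closures of preprojective Kronecker representations of dimension $O((\log p)^2)$.
\end{rmk}

\end{document}
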